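\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[An identity theorem for families of domains]{An identity theorem for families of strongly pseudoconvex domains}
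\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if two real analytic one-parameter families of strongly pseudoconvex domains have biholomorphic fibers along a convergent sequence of distinct parameters, then they are related by a real analytic family of biholomorphisms. Nothing is assumed about the automorphism groups, which may jump and may be noncompact. With several parameters, pointwise biholomorphic families are locally equivalent outside a set of codimension two, and this is sharp. The proofs reduce the equivalence problem for families of Cartan geometries to a question about linear representations of compact groups.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in deformation theory is to decide when two families whose fibers are pairwise isomorphic are isomorphic as families. For compact complex manifolds, Fischer and Grauert~\cite{FG} gave a positive local answer when one family is a product. In general the answer is negative, even in the holomorphic category: there are counterexamples among Hopf surfaces, where the automorphism group jumps (see~\cite{Mee} for the history).

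We are interested in the following question of Gaussier, Gong and Zimmer~\cite[Question 1.1]{GGZ}, in the setting of bounded domains in $\Cb^d$. Throughout, $d\geq 2$, and $C^r$ means either smooth ($r=\infty$) or real analytic ($r=\omega$).

\begin{question}\label{q:main}
Let $\{\Omega_t\}_{t\in\Tc}$ and $\{\hat\Omega_t\}_{t\in\Tc}$ be $C^r$ families with $\Omega_t$ biholomorphic to $\hat\Omega_t$ for every $t$. Can the biholomorphisms be chosen to form a $C^r$ family?
\end{question}

\begin{definition}\label{defn:families}
A family $\{\Omega_t\}_{t\in\Tc}$ of bounded strongly pseudoconvex domains is \emph{of class $C^r$} if $\bigcup_t\Omega_t\times\{t\}$ is open in $\Cb^d\times\Tc$, its boundary is the $C^r$ hypersurface $\bigcup_t\partial\Omega_t\times\{t\}$, and the projection of this hypersurface to $\Tc$ is a proper submersion. A family of biholomorphisms $F_t:\Omega_t\to\hat\Omega_t$ is \emph{of class $C^r$} if $(z,t)\mapsto F_t(z)$ is $C^r$ up to the boundary. When such a family exists, the two families of domains are \emph{$C^r$ equivalent}.
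\end{definition}

Building on~\cite{GG}, it was shown in~\cite{GGZ} that the answer is yes for smooth families of rigid domains, that is, domains with trivial automorphism group. It was also shown there that every non-rigid domain is the central fiber of a smooth one-parameter counterexample. Those counterexamples are not real analytic, and the real analytic case was left open even for rigid domains.

Our main result is that for real analytic one-parameter families the answer is always yes. It is even enough to have biholomorphisms along a sequence.

\begin{theorem}[see Section~\ref{sec:domains} below]\label{thm:main}
Suppose $\{\Omega_t\}_{t\in\Tc}$ and $\{\hat\Omega_t\}_{t\in\Tc}$ are real analytic families of strongly pseudoconvex domains in $\Cb^d$ over an open interval $\Tc$. If the set
$$
\{t\in\Tc:\Omega_t\text{ is biholomorphic to }\hat\Omega_t\}
$$
has an accumulation point in $\Tc$, then there is a real analytic family of biholomorphisms $F_t:\Omega_t\to\hat\Omega_t$ defined for all $t\in\Tc$.
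\end{theorem}

\begin{remark}
The automorphism groups may jump, and some of the fibers may be balls. Taking the second family to be constant gives a dichotomy: a real analytic one-parameter family is either globally trivial, or meets each biholomorphism class in a discrete set of parameters.
\end{remark}

With more parameters, the obstruction is confined to codimension two. We call a subset of $\Tc$ \emph{thin} if it is contained in a countable union of real analytic submanifolds of codimension at least two.

\begin{theorem}[see Section~\ref{sec:domains} below]\label{thm:codim two}
Suppose $\{\Omega_t\}_{t\in\Tc}$ and $\{\hat\Omega_t\}_{t\in\Tc}$ are real analytic families of strongly pseudoconvex domains, and $\Omega_t$ is biholomorphic to $\hat\Omega_t$ for every $t$. Then the families are real analytically equivalent near each point outside a closed thin subset of $\Tc$.
\end{theorem}

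For smooth one-parameter families, a counterexample must be degenerate to infinite order. Say that $\psi\in\Aut(\Omega_{t_0})$ \emph{persists to infinite order} if its boundary map belongs to a smooth family of diffeomorphisms $\psi_t:\partial\Omega_t\to\partial\Omega_t$ such that $\bar\partial_b\psi_t$ vanishes to infinite order at $t=t_0$.

\begin{theorem}[see Section~\ref{sec:domains} below]\label{thm:smooth}
Suppose $\{\Omega_t\}_{t\in\Tc}$ and $\{\hat\Omega_t\}_{t\in\Tc}$ are smooth families of strongly pseudoconvex domains over an open interval, and $\Omega_t$ is biholomorphic to $\hat\Omega_t$ for every $t$. If the identity is the only automorphism of $\Omega_{t_0}$ that persists to infinite order, then the families are smoothly equivalent near $t_0$.
\end{theorem}

The next result shows that the exceptional set in Theorem~\ref{thm:codim two} really occurs. It also gives a negative answer to the last question in~\cite[Section 7]{GGZ}, which asks whether a continuous family of biholomorphisms can be replaced by a smooth one.

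\begin{proposition}[see Section~\ref{sec:examples} below]\label{prop:examples}
For every $d\geq2$ there are pairs of pointwise biholomorphic families of strongly pseudoconvex domains in $\Cb^d$ of each of the following kinds:
\begin{enumerate}[label=$(\alph*)$]
\item real analytic two-parameter families with no continuous family of biholomorphisms near $t=0$;
\item for each integer $k\geq0$, real analytic two-parameter families with a $C^k$ family of biholomorphisms, but with no $C^{k+1}$ family near $t=0$;
\item smooth one-parameter families with a continuous family of biholomorphisms, but with no $C^1$ family near $t=0$.
\end{enumerate}
\end{proposition}

Our method also solves the biholomorphic equivalence problem inside a family by means of finitely many analytic invariants.

\begin{theorem}[see Section~\ref{sec:domains} below]\label{thm:invariants}
Suppose $\{\Omega_t\}_{t\in\Tc}$ is a real analytic family of strongly pseudoconvex domains and $\Omega_{t_0}$ is not biholomorphic to the ball. Then there are a neighborhood $\Tc_0$ of $t_0$ and a real analytic map $I:\Tc_0\to\Rb^N$ such that, for $t,t'\in\Tc_0$, the domains $\Omega_t$ and $\Omega_{t'}$ are biholomorphic if and only if $I(t)=I(t')$.
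\end{theorem}

Question~\ref{q:main} was also raised in~\cite{GGZ} for Riemannian metrics, and was answered there for smooth families of rigid metrics on compact manifolds. The identity theorem holds in this setting too.

\begin{theorem}[see Section~\ref{sec:riemannian} below]\label{thm:riemannian}
Suppose $\{g_t\}_{t\in\Tc}$ and $\{\hat g_t\}_{t\in\Tc}$ are real analytic families of Riemannian metrics on closed connected real analytic manifolds, over an open interval $\Tc$. If $g_t$ and $\hat g_t$ are isometric for a set of parameters with an accumulation point in $\Tc$, then there is a real analytic family of isometries over $\Tc$.
\end{theorem}

Theorems~\ref{thm:main}, \ref{thm:codim two}, \ref{thm:smooth} and~\ref{thm:riemannian} all follow from one result about Cartan geometries on compact manifolds, Theorem~\ref{thm:cartan}. For domains we apply it to the Chern--Moser connection of the boundary. There are three ingredients.

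First, suppose the central fiber has compact automorphism group $G$. We put both families in an elliptic gauge, in the manner of Ebin~\cite{Ebin}, using the deformation operator studied by \v{C}ap~\cite{Cap}. Each family then becomes a $C^r$ map into a Hilbert space on which $G$ acts linearly, and isomorphisms of fibers become elements of $G$.

Second, we use the leading Taylor coefficients of these maps to reduce $G$ to smaller and smaller subgroups. This induction is adapted from Alekseevsky, Kriegl, Losik and Michor~\cite{AKLM}, who proved that two nonflat lifts of a curve in the orbit space of a finite dimensional representation differ locally by a curve in the group.

Third, we treat the ball, where $G$ is noncompact and biholomorphisms of nearby fibers could escape to infinity. That CR curvature restricts automorphisms is classical~\cite{Web}, but at the ball the curvature is zero. We therefore add the \emph{leading Taylor coefficient in $t$} of the curvature to the geometry as an extra tensor. This does not change the isomorphisms of nearby fibers. It makes the central group compact, and it defines an invariant measure which prevents escape.

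\section{Preliminaries}

\subsection{Notations}
The parameter space $\Tc$ is a connected $C^r$ manifold of positive dimension. Manifolds are second countable. For two families over $\Tc$, we write $E\subset\Tc$ for the set of parameters at which the fibers are isomorphic.

\subsection{Real analytic manifolds}
By Grauert's theorem~\cite{Gra} and Cartan's Theorem B, real analytic affine bundles have real analytic sections. So vector fields can be lifted through a submersion in the class $C^r$, and the lifts to a principal bundle can be chosen invariant. By integrating such lifts, a proper $C^r$ submersion, together with any principal bundle over its total space, is $C^r$ trivial locally on the base. It is globally trivial when the base is an interval.

We also use the local Noetherian property~\cite[Chapter V]{Nar}: on a compact set, the common zero set of countably many real analytic functions is the common zero set of finitely many of them.

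\begin{lemma}\label{lem:monomial}
Let $f\geq0$ be real analytic on $\Tc$ and not identically zero. Near each point outside a thin set, $f=s^{2m}u$, where $m\geq0$, the functions $s,u$ are real analytic, $ds\neq0$, and $u>0$.
\end{lemma}

\begin{proof}
Stratify $f^{-1}(0)$ and discard the strata of codimension at least two. Near any remaining zero, $f^{-1}(0)$ is a connected hypersurface $Y=\{s=0\}$ with $ds\neq0$. Write $f=s^nu$ with $u|_Y\not\equiv0$. Then $n$ is even, and the zero set of $u|_Y$ is thin. Countably many such neighborhoods suffice.
\end{proof}

\subsection{Families of Cartan geometries}\label{sec:cartan prelim}
Fix a Lie group $\Gc$ with Lie algebra $\gf$, and a closed subgroup $H$. A \emph{Cartan connection} on a principal $H$-bundle $P\to M$ is an $H$-equivariant $\gf$-valued one-form $\omega$ which is an isomorphism on each tangent space and reproduces the generators of the $H$-action. We refer to~\cite{CS} for background. For $\xi\in\gf$, let $\Fl^\xi$ be the time-one flow of the vector field $\omega^{-1}(\xi)$, where it is defined.

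A \emph{$C^r$ family} $X=\{X_t\}_{t\in\Tc}$ consists of a proper $C^r$ submersion $\Mc\to\Tc$ with connected fibers $M_t$, a $C^r$ principal $H$-bundle $\Pc\to\Mc$, and Cartan connections $\omega_t$ on $P_t=\Pc|_{M_t}$ which are $C^r$ jointly in $t$ and the point. A \emph{decoration} is an equivariant $C^r$ map $\varphi$ from $\Pc$ to a finite dimensional $H$-module $W$. We then write $x_t=(\omega_t,\varphi_t)$. An undecorated family is regarded as having $\varphi=0$.

An \emph{isomorphism} $X_t\to\hat X_t$ is an $H$-bundle isomorphism $F:P_t\to\hat P_t$ with $F^*\hat x_t=x_t$. The automorphisms of $X_t$ form a Lie group acting smoothly and freely on $P_t$. Since $M_t$ is compact, its Lie algebra consists of all $H$-invariant vector fields preserving $x_t$; see~\cite[Theorem 1.5.11]{CS}.

\begin{lemma}\label{lem:one point}
Let $\tau:N\to\Tc$ be a $C^r$ map, and for $\nu\in N$ let $F_\nu:X_{\tau(\nu)}\to\hat X_{\tau(\nu)}$ be an isomorphism of class $C^1$. If $p(\nu)\in P_{\tau(\nu)}$ and $F_\nu(p(\nu))$ are both $C^r$ in $\nu$, then $(\nu,q)\mapsto F_\nu(q)$ is $C^r$. Moreover, an isomorphism is determined by its value at one point.
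\end{lemma}

\begin{proof}
Fix $\nu_0$ and $q_0\in P_{\tau(\nu_0)}$. Since $M_{\tau(\nu_0)}$ is connected, there are $\xi_1,\dots,\xi_n\in\gf$ and $h\in H$ with $q_0=(\Fl^{\xi_n}\cdots\Fl^{\xi_1}p(\nu_0))h$. Then
$$
(\nu,\xi)\mapsto\Big(\nu,\ \Fl^{\xi}\big((\Fl^{\xi_n}\cdots\Fl^{\xi_1}p(\nu))h\big)\Big)
$$
is a $C^r$ parametrization near $(\nu_0,q_0)$. Isomorphisms commute with the flows and with $H$. So $F_\nu$ is given by the same expression with $p(\nu)$ replaced by $F_\nu(p(\nu))$.
\end{proof}

\begin{definition}\label{defn:proper}
A pair $X,\hat X$ of decorated families is \emph{proper at $t_0$} if, whenever $t_j\to t_0$, every sequence of isomorphisms $X_{t_j}\to\hat X_{t_j}$ has a subsequence converging in $C^\infty$ to an isomorphism $X_{t_0}\to\hat X_{t_0}$.

A pair of undecorated families is \emph{admissible at $t_0$} if, over a neighborhood of $t_0$, there are decorations $\varphi,\hat\varphi$ and a $C^r$ function $s(t)$ with $ds\neq0$ such that
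\begin{enumerate}[label=$(\alph*)$]
\item when $s(t)\neq0$, every isomorphism of the undecorated fibers over $t$ preserves the decorations, and
\item the decorated pair is proper at $t_0$.
\end{enumerate}
\end{definition}

Convergence is understood in local trivializations. A proper undecorated pair is admissible. If a pair is proper at $t_0$ and its fibers over $t_0$ are isomorphic, then their automorphism group is compact.

\section{A linear model for a pair of families}

In this section we replace a proper pair of families by a pair of maps into a representation of a compact group.

\begin{proposition}\label{prop:model}
Suppose $X,\hat X$ are decorated $C^r$ families which are proper at $t_0$ and have isomorphic fibers there. Let $P=P_{t_0}$, $x=x_{t_0}$, and $G=\Aut(X_{t_0})$. After shrinking $\Tc$ about $t_0$, there are a separable real Hilbert space $V$ with a continuous orthogonal right action of $G$, principal $G$-bundles $\Sigma,\hat\Sigma$ over $\Tc$ of class $C^r$, and equivariant $C^r$ maps
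$$
a:\Sigma\to V,\qquad\hat a:\hat\Sigma\to V
$$
with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item The points of $\Sigma_t$ are smooth $H$-bundle isomorphisms $\sigma:P\to P_t$, the group $G$ acts by composition, and $a(\sigma)=\sigma^*x_t-x$. The map $(\sigma,p)\mapsto\sigma(p)$ is smooth, and it is $C^r$ in $\sigma$ for fixed $p$. The same holds for $\hat\Sigma$.
\item The isomorphisms $X_t\to\hat X_t$ are exactly the maps $\hat\sigma\circ\sigma^{-1}$ with $\sigma\in\Sigma_t$, $\hat\sigma\in\hat\Sigma_t$, and $a(\sigma)=\hat a(\hat\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Trivialize both families so that they live on the bundle $P\to M$ and $x_{t_0}=\hat x_{t_0}=x=(\omega,\varphi)$. This can be done in the class $C^r$, since isomorphisms are $C^r$ by Lemma~\ref{lem:one point}.

\emph{Step 1: The spaces.} Let $\Ac=P\times_H\gf$. The difference of two decorated Cartan connections on $P$ is a section of
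$$
\mathcal{E}=(T^*M\otimes\Ac)\oplus(P\times_HW).
$$
Since $G$ is compact, we can fix smooth $G$-invariant metrics and connections on $TM$, $\Ac$ and $\mathcal{E}$. Fix an integer $k>\frac12\dim M+3$ and let $V$ be the Sobolev space $H^k(M,\mathcal{E})$, with $v\cdot g=g^*v$.

Let $\Dc$ be the set of $H$-bundle automorphisms of $P$ of class $H^{k+1}$, not necessarily covering the identity. It is an open set of sections of the $C^r$ fiber bundle $(P\times P)/H\to M$, hence a $C^r$ Hilbert manifold; see~\cite{Pal}. Here and below we use that a fiberwise $C^r$ map induces a $C^r$ map on Sobolev sections above the continuity threshold. For $r=\omega$ this follows by complexifying. A chart at the identity is
$$
\xi\in H^{k+1}(M,\Ac)\longmapsto\big(p\mapsto\Fl^{\xi(p)}(p)\big),
$$
where $\xi$ is viewed as an equivariant map $P\to\gf$ and the flows are those of $\omega$. Right composition defines a continuous free action of $G$ on $\Dc$, and each $g\in G$ acts as a $C^r$ diffeomorphism.

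Define $\mathbf{a}:\Tc\times\Dc\to V$ by $\mathbf{a}(t,\sigma)=\sigma^*x_t-x$. In charts this is a first order differential operator whose coefficients are $C^r$ in all variables. So $\mathbf{a}$ is a $C^r$ map. It is $G$-equivariant because $G$ preserves $x$.

\emph{Step 2: The gauge.} The derivative of $\mathbf{a}(t_0,\cdot)$ at the identity is the Lie derivative
$$
D\xi=\mathcal{L}_{\omega^{-1}(\xi)}\,x.
$$
Its first component is $d\xi$ plus terms of order zero, so $D$ has injective symbol. Its kernel is the Lie algebra of $G$. Let $D^*$ be the formal adjoint, and let $R\subset H^{k-1}(M,\Ac)$ be the $L^2$-orthogonal complement of $\ker D$. Then $D^*V\subset R$, and the elliptic operator $D^*D:H^{k+1}\to R$ is onto with kernel $\ker D$.

Apply the implicit function theorem to the equivariant map
$$
\Psi=D^*\mathbf{a}:\Tc\times\Dc\to R.
$$
In a $G$-invariant neighborhood of $\{t_0\}\times G$, the set $Z=\Psi^{-1}(0)$ is a $C^r$ submanifold of dimension $\dim\Tc+\dim G$, and $Z\to\Tc$ is a submersion. The group $G$ acts continuously on this finite dimensional manifold by $C^r$ diffeomorphisms. By the Bochner--Montgomery theorem~\cite{BM}, the action is jointly $C^r$. It is free, so $Z/G$ is a $C^r$ manifold and $Z/G\to\Tc$ is a local diffeomorphism.

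Let $\Sigma\subset Z$ be the preimage of a small sheet through the class of $(t_0,\id)$, and let $a=\mathbf{a}|_\Sigma$. Then $\Sigma$ is a principal $G$-bundle over a neighborhood of $t_0$, with $\Sigma_{t_0}=G$. Moreover:
\begin{equation}\label{eqn:all solutions}
\text{every zero of $\Psi$ sufficiently close to $\{t_0\}\times G$ belongs to $\Sigma$.}
\end{equation}

Near $(t_0,\id)$, the equation $\Psi=0$ is a second order quasilinear elliptic system with smooth coefficients. Elliptic regularity, applied to this system and to its derivatives along $\Sigma$, shows that $(\sigma,p)\mapsto\sigma(p)$ is smooth. Evaluation at a fixed $p$ is $C^r$ on $\Dc$. Define $\hat\Psi,\hat\Sigma,\hat a$ in the same way, with the same $V$ and $D^*$. This proves $(a)$.

\emph{Step 3: The isomorphisms.} If $a(\sigma)=\hat a(\hat\sigma)$, then $\hat\sigma\sigma^{-1}$ is clearly an isomorphism. Conversely, let $F:X_t\to\hat X_t$ be an isomorphism and $\sigma\in\Sigma_t$. Then
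$$
(F\sigma)^*\hat x_t-x=\sigma^*x_t-x,
$$
so $\hat\Psi(t,F\sigma)=0$. By properness, $F\sigma$ lies in any prescribed neighborhood of $G$ in $\Dc$ once $t$ is close enough to $t_0$, uniformly in $F$ and $\sigma$. So $F\sigma\in\hat\Sigma_t$ by~\eqref{eqn:all solutions}, and $\hat a(F\sigma)=a(\sigma)$.
\end{proof}

\begin{remark}\label{rem:one family}
The pair $(\Sigma,a)$ was constructed from the family $X$ alone, and the construction commutes with pulling back the family by a map of parameter spaces.
\end{remark}

\section{Equivalence of families of Cartan geometries}

We now prove the general result behind the theorems in the introduction.

\begin{theorem}\label{thm:cartan}
Suppose $X,\hat X$ are undecorated $C^r$ families of Cartan geometries over $\Tc$.
\begin{enumerate}[label=$(\alph*)$]
\item Let $r=\omega$ and let $\Tc$ be an interval. If $E$ has an accumulation point in $\Tc$ and the pair is admissible at every such point, then there is a real analytic family of isomorphisms over $\Tc$.
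\item Let $r=\omega$ and $E=\Tc$. If the pair is admissible outside a thin set, then there is a real analytic family of isomorphisms near each point outside a closed thin set.
\item Let $r=\infty$, let $\Tc$ be an interval, and let $E=\Tc$. If the pair is admissible at $t_0$, then at least one of the following exists near $t_0$:
\begin{enumerate}[label=$(\roman*)$]
\item a smooth family of isomorphisms $X_t\to\hat X_t$;
\item a smooth family of $H$-bundle automorphisms $g_t$ of $P_t$ such that $g_{t_0}\neq\id$ and $g_t^*\omega_t-\omega_t$ vanishes to infinite order at $t=t_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection*{The general strategy}
If $a$ and $\hat a$ take values in the fixed subspace of the structure group, then arbitrary local sections of $\Sigma$ and $\hat\Sigma$ give a family of isomorphisms. Otherwise we reduce both bundles to the stabilizer of a leading Taylor coefficient. This may discard isomorphisms of the special fiber, but it keeps all isomorphisms of the generic fibers. The process stops because a descending chain of compact Lie groups is finite.

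\subsection*{Notations}
A \emph{model} consists of a compact Lie group $L$ acting orthogonally on $V$, two principal $L$-bundles $\Sigma,\hat\Sigma$ over $\Tc$, and equivariant maps $a,\hat a$ into $V$. The bundles and maps are $C^r$. Let $A_t$ be the set of equivariant maps $f:\Sigma_t\to\hat\Sigma_t$ with $\hat a\circ f=a$. It is nonempty exactly when the compact orbits $a(\Sigma_t)$ and $\hat a(\hat\Sigma_t)$ coincide, which is a closed condition on $t$. In the model of Proposition~\ref{prop:model}, $A_t$ is the set of isomorphisms of the decorated fibers.

Reducing both bundles to a closed subgroup $L'\subset L$ gives a new model. Its sets $A'_t$ are contained in $A_t$, by equivariant extension.

A \emph{test map} is a continuous equivariant linear map $\pi:V\to U$, where $U$ is a finite dimensional orthogonal $L$-module with $U^L=0$. By the Peter--Weyl theorem, the common kernel of the test maps is $V^L$. The functions $\abs{\pi a}^2$ and $\abs{\pi\hat a}^2$ descend to $\Tc$, and they agree wherever $A_t\neq\emptyset$.

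\subsection*{Step 1: Reducing the structure group}

\begin{lemma}\label{lem:reduction}
Let $\pi$ be a test map and let $s$ be a $C^r$ function near $t_0$ with $ds\neq0$. Suppose that
$$
\pi a=s^m\alpha,\qquad\pi\hat a=s^m\hat\alpha,
$$
where $\alpha,\hat\alpha$ are $C^r$ and $\alpha\neq0$ on $\Sigma_{t_0}$. Suppose also that $t_0$ is a limit of points $t$ with $s(t)\neq0$ and $A_t\neq\emptyset$. Then near $t_0$ the model has a reduction to a proper closed subgroup such that $A'_t=A_t$ whenever $s(t)\neq0$.
\end{lemma}

\begin{proof}
The maps $\alpha,\hat\alpha$ are equivariant by continuity. Pick $v\in\alpha(\Sigma_{t_0})$. Its stabilizer $L'$ is a proper subgroup, since $v\neq0$ and $U^L=0$. By the limit hypothesis,
$$
\hat\alpha(\hat\Sigma_{t_0})=\alpha(\Sigma_{t_0})=vL.
$$
The nearest point projection $q$ from a tubular neighborhood of $vL$ onto $vL$ is real analytic and equivariant. For $t$ near $t_0$, the maps $q\alpha$ and $q\hat\alpha$ are defined, and by equivariance they are submersions on each fiber. Hence
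$$
\Sigma'=(q\alpha)^{-1}(v),\qquad\hat\Sigma'=(q\hat\alpha)^{-1}(v)
$$
are $C^r$ principal $L'$-bundles. If $s(t)\neq0$ and $f\in A_t$, then $\hat\alpha f=\alpha$. So $f$ maps $\Sigma'_t$ to $\hat\Sigma'_t$.
\end{proof}

\begin{lemma}\label{lem:terminal}
Let $\Tc$ be an interval and let $t_0$ be an accumulation point of $\{t:A_t\neq\emptyset\}$. Near $t_0$, the model has a reduction which leaves $A_t$ unchanged for $t\neq t_0$, and in which $\pi a$ and $\pi\hat a$ vanish to infinite order at $t_0$ for every test map $\pi$.
\end{lemma}

\begin{proof}
The functions $\abs{\pi a}^2$ and $\abs{\pi\hat a}^2$ agree along a sequence of distinct points tending to $t_0$, so they have the same Taylor series. If for some $\pi$ they have finite order $2m$, then Lemma~\ref{lem:reduction} applies with $s=t-t_0$. Repeat with the reduced model. Each step lowers the dimension of the group, or keeps the dimension and lowers the number of components. So the process stops.
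\end{proof}

\subsection*{Step 2: The local form of part $(a)$}
Let $t_0$ be an accumulation point of $E$, and decorate the families as in Definition~\ref{defn:proper}. This does not change the isomorphisms for $t\neq t_0$ near $t_0$. By properness, the decorated fibers over $t_0$ are isomorphic. Apply Proposition~\ref{prop:model} and then Lemma~\ref{lem:terminal}, and denote the resulting model again by $(L,\Sigma,\hat\Sigma,a,\hat a)$.

By real analyticity, $\pi a=0$ and $\pi\hat a=0$ for all test maps. So $a$ and $\hat a$ take values in $V^L$ and descend to real analytic curves. These curves agree along a sequence, hence they are equal. Fix a real analytic section $\sigma(t)$ of $\Sigma$. We conclude that for all $t$ near $t_0$:
\begin{enumerate}[label=$(\roman*)$]
\item for each $\hat\sigma\in\hat\Sigma_t$, the map $F_{\hat\sigma}=\hat\sigma\circ\sigma(t)^{-1}$ is an isomorphism, and
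\item if $t\neq t_0$, then every isomorphism $X_t\to\hat X_t$ has this form.
\end{enumerate}
Fix $p_0\in P$. The isomorphism $F_{\hat\sigma}$ sends $\sigma(t)(p_0)$ to $\hat\sigma(p_0)$, and both points are real analytic in $\hat\sigma$. By Lemma~\ref{lem:one point}, the $F_{\hat\sigma}$ form a real analytic family parametrized by $\hat\Sigma$.

\subsection*{Step 3: Gluing}
By Step 2, the set of accumulation points of $E$ is open. It is also closed and nonempty. So $E=\Tc$, and Step 2 applies at every point.

Choose a real analytic section $p(t)$ of $\Pc\to\Tc$. Let $J\subset\hat\Pc$ be the set of points $F(p(t))$, where $t\in\Tc$ and $F:X_t\to\hat X_t$ is an isomorphism that extends to a real analytic family of isomorphisms near $t$. Over a neighborhood of $t_0$, the set $J$ is the image of the real analytic map
$$
\hat\Sigma\to\hat\Pc,\qquad\hat\sigma\mapsto F_{\hat\sigma}(p(t)).
$$
For $t\neq t_0$ this follows from $(i)$ and $(ii)$. For $t=t_0$ it follows by continuity, since $\hat\Sigma\to\Tc$ is proper.

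This map commutes with the projections to $\Tc$. On each fiber it is, up to diffeomorphisms, an orbit map for the free action of $L$ on $P$. So it is an embedding. Hence $J$ is a real analytic submanifold and $J\to\Tc$ is a proper surjective submersion. Since $\Tc$ is an interval, $J$ has a real analytic section. By Lemma~\ref{lem:one point}, this section defines a real analytic family of isomorphisms. This proves part $(a)$.

\subsection*{Step 4: Several parameters}

\begin{lemma}\label{lem:several}
Suppose a real analytic model has $A_t\neq\emptyset$ for all $t$. Then near each point outside a thin set there are real analytic sections $\sigma,\hat\sigma$ with $a(\sigma(t))=\hat a(\hat\sigma(t))$.
\end{lemma}

\begin{proof}
We use induction on the dimension and the number of components of $L$. If $\pi a\equiv0$ for every test map, then $a(\Sigma_t)=\hat a(\hat\Sigma_t)$ is a single point, and any sections will do.

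Otherwise choose $\pi$ such that $f=\abs{\pi a}^2=\abs{\pi\hat a}^2$ is not identically zero. Near each point outside a thin set, Lemma~\ref{lem:monomial} gives $f=s^{2m}u$ with $u>0$. Then $\pi a$ and $\pi\hat a$ are divisible by $s^m$, with nonvanishing quotients. Lemma~\ref{lem:reduction} gives a local reduction to a proper subgroup with $A'_t\neq\emptyset$ for $s(t)\neq0$, and hence for all nearby $t$. Countably many of these neighborhoods cover the complement of the thin set. Apply the induction hypothesis to each of them.
\end{proof}

Now assume the hypotheses of part $(b)$. Near an admissible point, the decorated fibers are isomorphic on the dense set $\{s\neq0\}$. So Proposition~\ref{prop:model} applies, and its model has $A_t\neq\emptyset$ for all $t$. Lemmas~\ref{lem:several} and~\ref{lem:one point} give real analytic families of isomorphisms locally outside a thin set. Cover the admissible points by countably many such neighborhoods. The set of points near which no real analytic family exists is therefore thin, and it is closed by definition. This proves part $(b)$.

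\subsection*{Step 5: Smooth families}
Assume the hypotheses of part $(c)$. As in Step 2, decorate the families and apply Proposition~\ref{prop:model} and Lemma~\ref{lem:terminal}. Choose smooth sections $\sigma(t),\hat\sigma(t)$ of the resulting $L$-bundles.

If $L$ is trivial, then $a(\sigma(t))=\hat a(\hat\sigma(t))$ for $t\neq t_0$, and so for all $t$ near $t_0$. Then $\hat\sigma(t)\sigma(t)^{-1}$ is a smooth family of isomorphisms.

Otherwise choose $g\in L\setminus\{\id\}$ and let $g_t=\sigma(t)\,g\,\sigma(t)^{-1}$. Every derivative of $t\mapsto a(\sigma(t))$ at $t_0$ is killed by all test maps, so it lies in $V^L$. Hence
$$
\sigma(t)^*\big(g_t^*x_t-x_t\big)=a(\sigma(t))\cdot g-a(\sigma(t))
$$
vanishes to infinite order at $t_0$ in $V=H^k(M,\mathcal{E})$, and so pointwise. This proves part $(c)$ and completes the proof of Theorem~\ref{thm:cartan}.\qed

\section{Families of isometries}\label{sec:riemannian}

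\begin{proof}[Proof of Theorem~\ref{thm:riemannian}]
The orthonormal frame bundles, with their solder forms and Levi-Civita connections, are real analytic families of Cartan geometries. Their isomorphisms are the differentials of isometries.

Let $t_j\to t_0$ and let $F_j$ be an isometry from $g_{t_j}$ to $\hat g_{t_j}$. Fix a point $p$. After passing to a subsequence, $F_j(p)$ and $d(F_j)_p$ converge. The identity
$$
F_j\circ\exp^{g_{t_j}}_p=\exp^{\hat g_{t_j}}_{F_j(p)}\circ\, d(F_j)_p
$$
shows that $F_j$ converges in $C^\infty$ near $p$. By compactness, a further subsequence converges in $C^\infty$ everywhere, as do the inverses, and the limit is an isometry. So the pair is proper at every point, and Theorem~\ref{thm:cartan}$(a)$ applies.
\end{proof}

Parts $(b)$ and $(c)$ of Theorem~\ref{thm:cartan} apply to Riemannian metrics for the same reason.

\section{Families of biholomorphisms}\label{sec:domains}

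In this section we deduce the results on domains from Theorem~\ref{thm:cartan}.

\subsection{The geometry of the boundary}
We recall the following facts from~\cite{CM,CS,Cap}. Let $\Gc=\mathrm{PU}(d,1)$ and let $H$ be the stabilizer of a point of the sphere $S^{2d-1}$. The boundary of a strongly pseudoconvex domain is connected and carries a canonical Cartan geometry of this type, whose isomorphisms are the lifts of CR diffeomorphisms. The connection and the lifts depend real analytically on finite jets. So a $C^r$ family of domains gives a $C^r$ family $X$ in the sense of Section~\ref{sec:cartan prelim}.

Let $S:\Pc\to W$ be the Chern--Moser tensor if $d\geq3$, and the Cartan tensor if $d=2$. The full curvature of $\omega_t$ is obtained from $S_t$ by a linear differential operator whose coefficients are $C^r$ in $t$. Thus $S_t\equiv0$ exactly when $\omega_t$ is flat. A compact simply connected flat boundary is CR equivalent to the sphere.

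Let $e=d$ if $d\geq3$, and $e=1$ if $d=2$. For any equivariant $\varphi:P_t\to W$, the measure
$$
\mu[\varphi]=\abs{\varphi}_\theta^{\,e}\ \theta\wedge(d\theta)^{d-1}
$$
on $\partial\Omega_t$ is independent of the positive contact form $\theta$. Indeed, replacing $\theta$ by $\lambda\theta$ multiplies the volume form by $\lambda^d$. It multiplies $\abs{\varphi}_\theta$ by $\lambda^{-1}$ if $d\geq3$, and by $\lambda^{-2}$ if $d=2$.

By the theorems of Fefferman~\cite{Fef} and Hartogs--Bochner, biholomorphisms correspond bijectively to CR diffeomorphisms of the boundaries. A $C^r$ family of CR diffeomorphisms gives a $C^r$ family of biholomorphisms. For $r=\infty$, this is the smooth dependence of the Dirichlet problem on parameters. For $r=\omega$, complexifying the boundary data gives a jointly real analytic extension near the boundary which is holomorphic in $z$, and the Bochner--Martinelli formula gives joint real analyticity in the interior.

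\subsection{Sequences of biholomorphisms}
Apart from the assertion about convergence in measure, the next lemma is known; see~\cite{GK,GG}.

\begin{lemma}\label{lem:dichotomy}
Consider two smooth families of strongly pseudoconvex domains. Let $t_j\to t_0$, let $F_j:\Omega_{t_j}\to\hat\Omega_{t_j}$ be biholomorphisms, and suppose $F_j(z_0)\to w_0$ for some $z_0\in\Omega_{t_0}$.
\begin{enumerate}[label=$(\alph*)$]
\item If $w_0\in\hat\Omega_{t_0}$, then a subsequence converges in $C^\infty$ up to the boundary to a biholomorphism $\Omega_{t_0}\to\hat\Omega_{t_0}$.
\item If $w_0\in\partial\hat\Omega_{t_0}$, then $\Omega_{t_0}$ is biholomorphic to the ball, and
$$
\int_{\partial\Omega_{t_j}}\abs{F_j-w_0}^2\,dA\to0,
$$
where $dA$ is surface measure.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t$ near $t_0$, choose defining functions $\hat\rho_t$ of $\hat\Omega_t$, smooth in $t$, such that $\hat\rho_t(w)-\abs{w}^2$ is plurisubharmonic near the closure of $\hat\Omega_t$. Do the same for $\Omega_t$.

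$(a)$ Pass to a subsequence so that $F_j\to F$ and $G_j:=F_j^{-1}\to G$ locally uniformly. The maximum principle, applied to the defining functions, shows that $F$ and $G$ map into the open domains. So they are mutually inverse.

We now use the method of Bell and Ligocka~\cite{BL}. By Hamilton's theorem~\cite{Ham}, as explained in~\cite[Appendix B]{GGZ}, the Bergman kernel $K_t(z,w)$ is jointly smooth for $z\in\overline{\Omega_t}$ and $w\in\Omega_t$. The same holds for $\hat K_t$. The functions $K_{t_0}(\cdot,w)$ span a dense subspace of the holomorphic functions that are smooth up to the boundary~\cite{BL}, and likewise for $\hat K_{t_0}$. So we can choose $w_1,\dots,w_N\in\hat\Omega_{t_0}$ such that
$$
\iota_t=[\hat K_t(\cdot,w_1):\dots:\hat K_t(\cdot,w_N)]
$$
embeds the closure of $\hat\Omega_t$ in projective space for $t$ near $t_0$, and such that the functions $K_{t_0}(\cdot,G(w_i))$ have no common zero on $\overline{\Omega_{t_0}}$. By the transformation law,
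$$
\iota_{t_j}\circ F_j=\Big[K_{t_j}(\cdot,G_j(w_i))\,\overline{\det G_j'(w_i)}\Big]_{1\leq i\leq N}.
$$
The right side converges in $C^\infty$ up to the boundary. Hence so does $F_j$.

$(b)$ The first assertion is the Wong--Rosay theorem for varying domains, proved by scaling in~\cite{GG}. For the second, let $h_j$ be the harmonic measure of $\Omega_{t_j}$ at $z_0$. The function $\hat\rho_{t_j}\circ F_j-\abs{F_j-F_j(z_0)}^2$ is subharmonic, so
$$
\int_{\partial\Omega_{t_j}}\abs{F_j-F_j(z_0)}^2\,dh_j\leq-\hat\rho_{t_j}(F_j(z_0))\to0.
$$
By the Hopf lemma, $dh_j\geq c\,dA$ with $c>0$ independent of $j$.
\end{proof}

In particular, the pair $X,\hat X$ is proper at $t_0$ whenever $\Omega_{t_0}$ is not biholomorphic to the ball. The next proposition handles the ball.

\begin{proposition}\label{prop:ball}
Suppose $\Omega_{t_0}$ is biholomorphic to the ball, and near $t_0$
$$
S=s^m\varphi,\qquad\hat S=s^{\hat m}\hat\varphi,
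$$
where $s(t),\varphi,\hat\varphi$ are $C^r$, $ds\neq0$, and neither $\varphi_{t_0}$ nor $\hat\varphi_{t_0}$ vanishes identically. If $t_0$ is a limit of points of $E\cap\{s\neq0\}$, then $X,\hat X$ is admissible at $t_0$.
\end{proposition}

\begin{proof}
Since $S_{t_0}=0$, we have $s(t_0)=0$. Near $t_0$, the total masses of $\mu[S_t]$ and $\mu[\hat S_t]$ are comparable to $\abs{s}^{me}$ and $\abs{s}^{\hat me}$. They are equal for $t\in E$, so $m=\hat m$. Hence when $s(t)\neq0$, every isomorphism preserves the decorations $\varphi,\hat\varphi$.

Let $t_j\to t_0$ and let $F_j$ be isomorphisms of the decorated fibers, viewed as biholomorphisms. Then
$$
(F_j)_*\,\mu[\varphi_{t_j}]=\mu[\hat\varphi_{t_j}].
$$
The measures $\mu[\varphi_{t_j}]$ and $\mu[\hat\varphi_{t_j}]$ have continuous densities with respect to $dA$, and these converge uniformly to nonzero limits. Pass to a subsequence with $F_j(z_0)\to w_0$. In case $(b)$ of Lemma~\ref{lem:dichotomy}, the left side would converge weakly to a point mass at $w_0$. But the right side converges to $\mu[\hat\varphi_{t_0}]$, which has no atoms. So we are in case $(a)$. The limit preserves the decorations by continuity.
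\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:codim two}}
First suppose that $S\equiv0$ and that some fiber $\Omega_t$ is biholomorphic to the ball. Then $\hat S_t=0$ for $t\in E$, so under the hypotheses of either theorem $\hat S\equiv0$. All boundaries in both families are diffeomorphic to the sphere, hence CR equivalent to it. So for any $p\in P_t$ and $\hat p\in\hat P_t$ there is an isomorphism sending $p$ to $\hat p$. Choose real analytic sections of $\Pc\to\Tc$ and $\hat\Pc\to\Tc$. These exist locally, and globally over an interval. Lemma~\ref{lem:one point} then gives the required family.

If no $\Omega_t$ is biholomorphic to the ball, then the pair is proper everywhere and Theorem~\ref{thm:cartan} applies. It remains to verify admissibility at ball fibers when $S\not\equiv0$.

In the setting of Theorem~\ref{thm:main}, let $t_0$ be an accumulation point of $E$. By real analyticity, $S$ vanishes to finite order at $t=t_0$. So $S_t\not\equiv0$ for $t\neq t_0$ near $t_0$. It follows that $\hat S\not\equiv0$, and so $\hat S$ also has finite order. Proposition~\ref{prop:ball} applies with $s=t-t_0$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:cartan}$(a)$.

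In the setting of Theorem~\ref{thm:codim two}, trivialize the families locally. Let $f(t)$ and $\hat f(t)$ be the squared $L^2$ norms of $S_t$ and $\hat S_t$, with respect to fixed metrics. These functions are real analytic and not identically zero. Apply Lemma~\ref{lem:monomial} to $f\hat f$. Near each point outside a thin set, we obtain $f=s^{2m}u$ and $\hat f=s^{2\hat m}\hat u$ with $u,\hat u>0$. Expanding in powers of $s$ gives the factorizations required in Proposition~\ref{prop:ball}. So the pair is admissible outside a thin set, and Theorem~\ref{thm:codim two} follows from Theorem~\ref{thm:cartan}$(b)$.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}
We may assume $t_0=0$.

\begin{lemma}\label{lem:flat}
If $\Omega_0$ is biholomorphic to the ball and $S_t$ vanishes to infinite order at $t=0$, then every automorphism of $\Omega_0$ persists to infinite order.
\end{lemma}

\begin{proof}
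Trivialize the family on $P\to M$. Each $\omega_t$ extends to a principal connection on $P\times_H\Gc$, and the curvature of this connection vanishes to infinite order at $t=0$. Since $M$ is simply connected, there is a trivialization of $P\times_H\Gc$ in which the connection form $\beta_t$ satisfies $\beta_0=0$.

Suppose $\beta_t=t^j\beta+O(t^{j+1})$ with $j\geq1$. The curvature condition gives $d\beta=0$, so $\beta=d\gamma$. The gauge transformation $\exp(-t^j\gamma)$ makes the connection form $O(t^{j+1})$. By induction and Borel's lemma, there is a smooth family of trivializations in which $\beta_t$ vanishes to infinite order.

In these trivializations, the subbundle $P$ defines maps $h_t:\partial\Omega_t\to\Gc/H=S^{2d-1}$. The map $h_0$ is a CR diffeomorphism. So for small $t$, the $h_t$ are diffeomorphisms which are CR to infinite order at $t=0$. For any automorphism $\psi$ of the sphere, the family $h_t^{-1}\psi h_t$ is then CR to infinite order as well.
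\end{proof}

Suppose $\Omega_0$ is biholomorphic to the ball. By the hypothesis and Lemma~\ref{lem:flat}, $S$ has finite order at $t=0$. So does $\hat S$, since $\mu[S_t]$ and $\mu[\hat S_t]$ have the same mass. By Proposition~\ref{prop:ball} the pair is admissible at $0$. If $\Omega_0$ is not biholomorphic to the ball, then the pair is proper at $0$.

Now apply Theorem~\ref{thm:cartan}$(c)$. In case $(ii)$, the maps $g_t$ cover diffeomorphisms $\psi_t$ of $\partial\Omega_t$. The CR structure is determined pointwise by $\omega_t$, so $\bar\partial_b\psi_t$ vanishes to infinite order at $t=0$. Also $\psi_0\neq\id$, because $g_0\neq\id$ is its unique lift. This contradicts the hypothesis. So case $(i)$ holds.\qed

\subsection{Proof of Theorem~\ref{thm:invariants}}
Over $\Tc\times\Tc$, the families $(t,t')\mapsto X_t$ and $(t,t')\mapsto X_{t'}$ form a pair which is proper at $(t_0,t_0)$. By Proposition~\ref{prop:model} and Remark~\ref{rem:one family}, there is a real analytic equivariant map $a:\Sigma\to V$ such that, near $t_0$,
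$$
\Omega_t\cong\Omega_{t'}\iff a(\Sigma_t)=a(\Sigma_{t'}).
$$
Let $V_1\subset V_2\subset\cdots$ be finite dimensional invariant subspaces with dense union. Since $G$ is compact, two orbits in $V$ coincide if and only if their orthogonal projections to every $V_n$ coincide. Finitely many invariant polynomials separate the orbits in each $V_n$. Composing these with $a$ gives real analytic functions $I_1,I_2,\dots$, defined on a common neighborhood of $t_0$, such that $\Omega_t\cong\Omega_{t'}$ if and only if $I_n(t)=I_n(t')$ for all $n$. By the local Noetherian property, finitely many of these equations suffice near $(t_0,t_0)$.\qed

\section{Examples and questions}\label{sec:examples}

In this section we prove Proposition~\ref{prop:examples} and then state two questions. For small $c\in\Cb$, let
$$
Q_c(z)=\abs{z}^4+\sum_{j=1}^d\abs{z_j}^4+\Real\big(c\,z_1^2\bar z_2^2\big),\qquad D_c=\{Q_c<1\}.
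$$
This is a real analytic family of strongly pseudoconvex circular domains. Let $\Gamma$ be the group of unitary matrices with exactly one nonzero entry in each row.

\begin{lemma}\label{lem:monomial maps}
If $c$ and $c'$ are sufficiently small, then every biholomorphism $D_c\to D_{c'}$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
For a matrix $B=(b_{jk})$, the derivative of $Q_0\circ e^{\epsilon B}$ at $\epsilon=0$ is
$$
B\cdot Q_0=4\Real\sum_{j,k}b_{jk}\,z_k\bar z_j\big(\abs{z}^2+\abs{z_j}^2\big).
$$
Comparing coefficients shows that $B\cdot Q_0=0$ only when $B$ is diagonal and imaginary. So the linear stabilizer of $Q_0$ normalizes the diagonal torus. Since $Q_0$ takes the same value on all coordinate vectors, this stabilizer is $\Gamma$.

By Cartan's theorem, a circular domain containing $0$ that is biholomorphic to the ball is a linear image of the ball. Hence $D_0$ is not biholomorphic to the ball. By Lemma~\ref{lem:dichotomy}, the same holds for $D_c$ when $c$ is small, and $\Aut(D_c)$ is compact. The orbit of $0$ under the automorphism group of a bounded circular domain is the intersection of the domain with a complex subspace~\cite{BKU}. So $\Aut(D_c)$ fixes $0$, and $0$ is its only fixed point. Thus a biholomorphism $A:D_c\to D_{c'}$ fixes $0$. By Cartan's theorem it is linear, and $Q_{c'}\circ A=Q_c$.

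When $c,c'$ are small, $A$ is close to $\Gamma$. Write $A=e^B\gamma$, where $\gamma\in\Gamma$ and $B$ is small with real diagonal entries. Then
$$
Q_{c'}\circ e^B-Q_{c'}=Q_c\circ\gamma^{-1}-Q_{c'}.
$$
The right side involves only monomials $z_j^2\bar z_k^2$ with $j\neq k$. None of these occurs in $B\cdot Q_0$. The left side is $B\cdot Q_0+O(\abs{B}^2+\abs{c'}\abs{B})$, and $\abs{B\cdot Q_0}$ is comparable to $\abs{B}$. Hence $B=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $c(t)\geq0$ vanish exactly at $t=0$, and let $\abs{u(t)}=1$. For $t$ near $0$, set
$$
\Omega_t=D_{c(t)},\qquad\hat\Omega_t=D_{c(t)u(t)^2}.
$$
The map $\mathrm{diag}(\bar u(t),1,\dots,1)$ is a biholomorphism $\Omega_t\to\hat\Omega_t$.

Conversely, let $F_t$ be a $C^\ell$ family of biholomorphisms near $t=0$, where $\ell\geq0$. By Lemma~\ref{lem:monomial maps}, $F_t\in\Gamma$. The nonzero entries $\lambda_1(t),\lambda_2(t)$ of its first two rows are $C^\ell$. Comparing coefficients gives $u^2\lambda_1^2\bar\lambda_2^2=1$ for $t\neq0$. So $u^2$ has a $C^\ell$ extension across $t=0$. It remains to choose $c$ and $u$.

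For $(a)$ and $(b)$, let $t=(x,y)$, $c=\abs{\zeta}^2$, and $u=\zeta/\abs{\zeta}$, where $\zeta$ is a polynomial in $x,y$ and $u(0)=1$. Then $cu^2=\zeta^2$, so both families are real analytic. For $(a)$ take $\zeta=x+iy$. Then $u^2$ has no limit at $0$. For $(b)$ take $\zeta=x^2+y^2+ix^{k+3}$. Then
$$
u=\exp\left(i\arctan\frac{x^{k+3}}{x^2+y^2}\right).
$$
The fraction is homogeneous of degree $k+1$ and is not a polynomial. So $u$ is $C^k$, while $u^2$ is not $C^{k+1}$.

For $(c)$, take $c(t)=e^{-1/t^2}$ and $u(t)=e^{i\abs{t}}$. Both families are smooth, $u$ is continuous, and $u^2$ is not $C^1$.
\end{proof}

Strong pseudoconvexity entered our proofs through the Cartan connection and Lemma~\ref{lem:dichotomy}. We do not know whether it is needed.

\begin{question}
Does Theorem~\ref{thm:main} hold for real analytic families of weakly pseudoconvex domains?
\end{question}

Proposition~\ref{prop:ball} treats the ball only along a hypersurface of parameters, and so it leaves the following open.

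\begin{question}
Does Theorem~\ref{thm:invariants} hold when $\Omega_{t_0}$ is biholomorphic to the ball?
\end{question}

\end{document}
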